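\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\hX}{\widehat{X}}
\newcommand{\hY}{\widehat{Y}}
\newcommand{\hcX}{\widehat{\mathcal{X}}}
\newcommand{\Def}{\operatorname{Def}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Spec}{\operatorname{Spec}}
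\newcommand{\dv}{\operatorname{div}}
\newcommand{\ini}{\operatorname{in}}

\title{Deformations of Calabi-Yau varieties with smoothable singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $Y$ be a Calabi-Yau or Fano variety of dimension $n\ge 3$ with isolated Gorenstein singularities. We show that, if every singular point of $Y$ is smoothable, then $Y$ deforms to a variety with canonical singularities. The singular points need not be Du Bois, local complete intersections, or unobstructed, no topological hypothesis is imposed on $Y$, and the local smoothing components can be prescribed. Up to an explicit topological obstruction, the Milnor fibers of the remaining singular points satisfy $F^{n-1}H^n=0$. We also prove that every smoothing of a singularity with an ample good crepant resolution has positive Milnor number. As an application, we obtain a Chern number obstruction to smoothing the cone over a canonically polarized manifold.
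\end{abstract}

\maketitle

\section{Introduction}

Let $Y$ be a compact analytic space with finite singular set $Z$, and let $X_x$ be its germ at $x\in Z$. Restricting a deformation of $Y$ to these germs gives a morphism of Kuranishi spaces
$$\Def(Y)\to \prod_{x\in Z}\Def(X_x).$$
An irreducible component of $\Def(X_x)$ is a \textsl{smoothing component} if its general fiber is smooth. For $Y$ to be smoothable, each $X_x$ must have such a component. The question is then how much of a given local smoothing is induced by a deformation of $Y$. For varieties of general type the answer may be none of it. We consider the following two classes.

\begin{definition}
Let $Y$ be a normal projective Gorenstein variety of dimension $n\ge 3$ with isolated singularities. We call $Y$ a \textsl{Calabi-Yau variety} if $\omega_Y\cong \cO_Y$ and $H^1(Y;\cO_Y)=H^2(Y;\cO_Y)=0$, and a \textsl{Fano variety} if $\omega_Y^{-1}$ is ample.
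\end{definition}

Both classes are closed under small deformations. For Calabi-Yau threefolds with ordinary double points, Friedman \cite{Fr86} identified the obstruction to smoothing, which is topological. It vanishes if $Y$ is $\Q$-factorial. The next theorem is due to Namikawa and Steenbrink \cite{NS} for hypersurface singularities, and to Namikawa \cite[Theorem 5]{Na97} in general; see also Gross \cite{Gross}.

\begin{theorem}\label{thmNam}
Let $Y$ be a $\Q$-factorial Calabi-Yau threefold with canonical singularities. If each $X_x$ is smoothable and each $\Def(X_x)$ is smooth, then $Y$ is smoothable.
\end{theorem}

The study of higher dimensions was begun by Friedman and Laza \cite{FL,FLlc}, mainly for hypersurface singularities. For local complete intersection (lci) singularities, Friedman \cite[Theorem 1.6]{Fr25} and Tenie \cite[Theorem 1.3]{Tenie} proved, respectively, the two halves of the following statement.

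\begin{theorem}\label{thmFT}
Let $Y$ be a Calabi-Yau variety with Du Bois lci singularities. Then $\Def(Y)$ is smooth, and $Y$ deforms to a variety with $1$-Du Bois singularities.
\end{theorem}

Without the lci hypothesis, the strongest result known to us is due to Imagi \cite[Theorems 1.7 and 1.12]{Imagi}.

\begin{theorem}\label{thmIm}
Let $Y$ be a Calabi-Yau or Fano variety with log canonical singularities. Then the Du Bois invariant $b^{1,n-2}$ vanishes at every singular point of a general fiber over $\Def(Y)$.
\end{theorem}

Imagi also shows that, in Theorem~\ref{thmNam}, it is enough for \emph{every} component of $\Def(X_x)$ to be a smoothing component \cite[Corollary 1.10]{Imagi}. However, $\Def(X_x)$ may be reducible and nonreduced, and it may have components of both kinds. The arguments just cited move $Y$ in a direction over which one has no control. They do not decide whether any deformation of $Y$ enters a given smoothing component. They also require the singularities to be log canonical. Our main theorem removes both restrictions.

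\begin{theorem}\label{mainthm}
Let $Y$ be a Calabi-Yau or Fano variety all of whose singular points are smoothable. Then $Y$ deforms to a variety with canonical singularities.

More precisely, choose a smoothing component $S_x\subseteq \Def(X_x)$ for each $x\in Z$, and let $S=\prod_xS_x$. Then there are points of $\Def(Y)$ lying over $S$, arbitrarily close to the origin, whose fiber $Y'$ has canonical singularities.
\end{theorem}

The proof also describes the singular points which survive. Let $M$ be the disjoint union of the Milnor fibers of the $S_x$, with Steenbrink's mixed Hodge structure on its cohomology. Let $Y^\sharp$ be the closed manifold obtained from $Y$ by replacing a neighborhood of $Z$ by $M$.

\begin{theorem}\label{hodgethm}
In Theorem~\ref{mainthm}, we can choose $Y'$, together with smoothings of its singular points induced by $S$, so that the union $M'$ of their Milnor fibers has the following properties.
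\begin{enumerate}
\item[\rm(i)] If $Y$ is Calabi-Yau, the coboundary map $H^n(M')\to H^{n+1}_c(Y'_{\rm reg})$ is injective on $F^{n-1}H^n(M')$.
\item[\rm(ii)] Suppose that $Y$ is Fano, or that $Y$ is Calabi-Yau and $H_n(M)\to H_n(Y^\sharp)$ is injective. Then $F^{n-1}H^n(M')=0$.
\end{enumerate}
\end{theorem}

For lci singularities, the conclusion of (ii) says that $Y'$ is $1$-rational \cite{FLiso}. For other singularities, it is not even clear that a smoothing has any vanishing cycles in the middle degree. We prove that it does for a class of singularities of the kind studied in \cite{FLlocal}. An \textsl{ample good crepant resolution} of a germ $(X,x)$ is a crepant resolution, an isomorphism over $X-\{x\}$, whose fiber over $x$ is a simple normal crossing divisor supporting a relatively ample divisor.

\begin{theorem}\label{crepthm}
Let $(X,x)$ be an isolated Gorenstein singularity of dimension $n\ge 3$ which has an ample good crepant resolution.
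\begin{enumerate}
\item[\rm(i)] The Milnor fiber of every smoothing of $X$ has $b_n>0$.
\item[\rm(ii)] The germ $(X,x)$ does not occur on the variety $Y'$ of Theorem~\ref{hodgethm}{\rm(ii)}.
\end{enumerate}
\end{theorem}

Theorem~\ref{mainthm} also gives obstructions to local smoothability. For example:

\begin{corollary}\label{conecor}
Let $C$ be a projective manifold of dimension $m\ge 2$, with $K_C$ ample and $H^i(C;\cO_C)=0$ for $0<i<m$. If the cone $\Spec\bigoplus_{k\ge 0}H^0(C;kK_C)$ is smoothable at its vertex, then
$$K_C^m\le c_2(C)\cdot K_C^{m-2}.$$
In particular, if $C$ is a regular surface with $K_C$ ample and $K_C^2>6\chi(\cO_C)$, the cone is not smoothable.
\end{corollary}

\begin{remark}
(i) ``Canonical'' cannot be replaced by ``smooth'' in Theorem~\ref{mainthm}. There is a nonsmoothable Calabi-Yau threefold with a single ordinary double point \cite{Na94}.

\smallskip
\noindent(ii) We do not settle whether the smoothness of $\Def(X_x)$ can simply be deleted from Theorem~\ref{thmNam}. By Theorem~\ref{hodgethm}, this would follow if every smoothing of an isolated canonical Gorenstein threefold singularity had $b_3>0$. Theorem~\ref{crepthm} proves this only under an extra hypothesis, which need not be inherited by nearby singularities.
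\end{remark}

The proof of Theorem~\ref{mainthm} has three steps.
\begin{enumerate}
\item We bound from below the dimension of the locus $W\subseteq \Def(Y)$ lying over $S$. As in \cite{Gross,Fr25}, $\Def(Y)$ is cut out of a product of the local spaces and a smooth factor by a known number of equations. Those which are not transverse to $S$ can be taken to be periods, and these vanish identically on $S$.
\item As in \cite{NS,Na97,Imagi}, we pass to a general point, here a general point of $W$. The dimension bound and the formula of Greuel and Looijenga \cite{GL} then force the Kodaira-Spencer class of a local smoothing to be the sum of an equisingular class and a logarithmic class.
\item Such a decomposition gives a differential inequality for the volume of the nearby fibers. The volume is therefore bounded, and the singularity is canonical.
\end{enumerate}
Section~\ref{sec2} contains the local results, including step (3). Section~\ref{sec3} contains the global argument, and Theorem~\ref{crepthm} is proved in Section~\ref{sec4}.

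\subsection*{Notation and conventions}
We use the classical topology, and singular cohomology has complex coefficients. We write $X$ for a disjoint union of small contractible Stein representatives of isolated Gorenstein singularities of dimension $n\ge 3$. Its singular set is $Z$, its link is $L$, and $U=X-Z$. We denote by $\hX\to X$ a good resolution with exceptional divisor $E$, and put $\Def(X)=\prod_x\Def(X_x)$. If $X$ is a neighborhood of the singular set of $Y$, then $V=Y-Z$ and $\hY$ is the corresponding resolution. Since the depth is at least $3$, the tangent spaces of $\Def(X)$ and $\Def(Y)$ are
$$T^1=H^1(U;T_U)\quad\text{and}\quad \mathbb{T}^1_Y=H^1(V;T_V),$$
by \cite{Sch}.

\section{Local results from Hodge theory}\label{sec2}

Throughout this section, $t\colon \cX\to\Delta$ is a smoothing of $X$, with Milnor fiber $M$. We may assume that it is algebraic \cite[Appendix]{Loo}. Fix a generator $\omega$ of $\omega_{\cX/\Delta}$.

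\subsection{Logarithmic forms on a smoothing}
A \textsl{model} is a resolution $\pi\colon\hcX\to\cX$, an isomorphism over $\cX-Z$, with the following two properties. First, $\cE=\pi^{-1}(Z)$ is a divisor supporting a $\pi$-ample divisor $H$. Second, $\hX+\cE$ has simple normal crossings, where $\hX$ is the proper transform of $X$. Thus $E=\hX\cap\cE$. The model is \textsl{semistable} if the divisor of $t$ is $\hX+\cE$. Semistable models exist after a finite base change \cite{KKMS}.

The locally free sheaves $\cK^p$ of relative logarithmic $p$-forms are defined by the exact sequences
\begin{equation}\label{relseq}
0\to \cK^{p-1}\xrightarrow{\wedge\, dt/t}\Omega^p_{\hcX}(\log(\hX+\cE))\to \cK^p\to 0.
\end{equation}
They satisfy $\cK^p|\hX=\Omega^p_{\hX}(\log E)$.

\begin{lemma}\label{vanishing}
Let $N$ be an effective $\Q$-divisor with support $\cE$ such that $-N$ is $\pi$-nef. Then, for $p+q>n$,
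$$H^q(\hcX;\cK^p(-\lceil N\rceil))=H^q(\hcX;\cK^p(-\lceil N\rceil-\hX))=0.$$
In particular, in the same range, $H^q(\hcX;\cK^p(-\cE))=0$, and $H^q(\hcX;\cK^p)=0$ if the model is semistable.
\end{lemma}

\begin{proof}
We use the logarithmic Akizuki-Nakano theorem for $\Q$-divisors \cite{AMPW}. In Serre dual form it says the following. If $G$ is a simple normal crossing divisor on a projective manifold of dimension $d$, and $A$ is an ample $\Q$-divisor whose fractional part is supported on $G$, then $H^q(\Omega^p(\log G)(\lceil A\rceil-G))=0$ for $p+q>d$. The version for higher direct images follows by compactifying and twisting by the pullback of a sufficiently ample line bundle.

Take $G=\hX+\cE$ and $A=-(1-\epsilon)N+\epsilon^2H+\epsilon'\hX$, with $\epsilon>0$ small and $\epsilon'=\epsilon^3$ or $0$. Then $\lceil A\rceil-G$ is $-\lceil N\rceil$ or $-\lceil N\rceil-\hX$ respectively. This proves the vanishing for the twisted middle term of \eqref{relseq} when $p+q>n+1$. Since $\cK^n\cong\Omega^{n+1}_{\hcX}(\log G)$, the first statement follows by descending induction on $p$. For the second, take $N=-\epsilon H$, and note that $\cK^p(-\cE-\hX)=t\cK^p$ in the semistable case.
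\end{proof}

For a semistable model, we shall use the following results of Steenbrink \cite[\S\S1--2]{St83}. There are mixed Hodge structures on $H^k(M)$ and $H^k(L)$ with
\begin{equation}\label{mhs}
\Gr_F^pH^{p+q}(M)=H^q(\cE;\cK^p|\cE),\qquad \Gr_F^pH^{p+q}(L)=H^q(E;\cK^p|E).
\end{equation}
The map $H^k(M)\to H^k(L)$ is a morphism of mixed Hodge structures, given on graded pieces by restriction from $\cE$ to $E$. Finally, $\dim F^nH^n(M)$ is the geometric genus of $X$, which is zero if $X$ is canonical.

\subsection{First order deformations which extend over a smoothing}
Let
$$\cT=H^1(\cX-Z;T_{\cX/\Delta})=T^1_{\cX/\Delta}.$$
This is a module of finite length. It contains the Kodaira-Spencer class $\theta$, the obstruction to lifting $\partial/\partial t$ to $\cX-Z$. Restriction to $U$ embeds $\cT/t\cT$ in $T^1$. Let $P\subseteq T^1$ be the image.

Let $S$ be the smoothing component containing $\cX$. By \cite{GL}, $\dim S$ is the dimension of the cokernel of $H^0(\cX-Z;T_{\cX/\Delta})\to H^0(U;T_U)$. This cokernel is the kernel of $t$ on $\cT$. Hence
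\begin{equation}\label{GLformula}
\dim S=\dim P.
\end{equation}

Contraction with $\omega$ identifies $T_{\cX/\Delta}$ with $\cK^{n-1}$ over $\cX-Z$. Define submodules $R$, $R_+$ and $R_e$ of $\cT$ as the images of
$$H^1(\hcX;\cK^{n-1}),\qquad H^1(\hcX;\cK^{n-1}(-\cE)),\qquad H^1(\hcX;(\cK^1)^\vee)$$
respectively. Here $(\cK^1)^\vee$ is the sheaf of vertical logarithmic vector fields, so that $R_e$ consists of the equisingular classes. Let $P_0$ and $P_e$ be the images of $R$ and $R_e$ in $P$. Finally, let $B\subseteq T^1$ be the image of $H^1(\hX;\Omega^{n-1}_{\hX}(\log E)(-E))$. None of these spaces depends on $\omega$, and $B$ does not depend on the good resolution \cite{St97}.

\begin{lemma}\label{modules}
Suppose that the model is semistable.
\begin{enumerate}
\item[\rm(i)] The image of $R_+$ in $T^1$ is $B$. Thus $B\subseteq P_0\subseteq P$.
\item[\rm(ii)] $tR\subseteq R_+$, and $R/R_+\cong\Gr_F^{n-1}H^n(M)$.
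\item[\rm(iii)] If $X$ is canonical, then $P_e\subseteq B$.
\item[\rm(iv)] If $X$ is canonical and $H^n(M)=0$, then $P=B$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) There is an exact sequence
$$0\to t\cK^{n-1}\to\cK^{n-1}(-\cE)\to\Omega^{n-1}_{\hX}(\log E)(-E)\to 0,$$
and $H^2(\hcX;\cK^{n-1})=0$.

\smallskip
\noindent(ii) The inclusion is clear. Since $\cK^n\cong\omega_{\hcX}$, the group $H^i_{\cE}(\hcX;\cK^{n-1})$ is dual to $H^{n+1-i}(\hcX;\cK^1)$ for $i=1,2$. For $i=1$ this vanishes by Lemma~\ref{vanishing}. Hence $R\cong H^1(\hcX;\cK^{n-1})$. As $H^2(\hcX;\cK^{n-1}(-\cE))=0$, we get $R/R_+\cong H^1(\cE;\cK^{n-1}|\cE)$. Now apply \eqref{mhs}.

\smallskip
\noindent(iii) We have $(\cK^1)^\vee|\hX=T_{\hX}(-\log E)$, and $\omega|U$ extends to a section of $\Omega^n_{\hX}=\Omega^n_{\hX}(\log E)(-E)$. So contraction with $\omega$ maps $T_{\hX}(-\log E)$ into $\Omega^{n-1}_{\hX}(\log E)(-E)$.

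\smallskip
\noindent(iv) The spectral sequence with $E_1^{p,q}=H^q(\hX;\Omega^p_{\hX}(\log E)(-E))$ converges to $H^*(\hX,E)=0$. Its terms with $p+q>n$ vanish \cite{St85}, and $E_1^{0,n-1}=0$ because $X$ is rational. Therefore $E_1^{1,n-1}=0$. The exact sequence
$$0\to\Omega^1_{\hX}(\log E)(-E)\to\cK^1/t\cK^1\to\cK^1|\cE\to0$$
and \eqref{mhs} now give $H^{n-1}(\hcX;\cK^1/t\cK^1)=0$. By Nakayama's lemma, $H^{n-1}(\hcX;\cK^1)=0$. By the duality above, $H^2_{\cE}(\hcX;\cK^{n-1})=0$, so $\cT=R$. Then $\cT=R_+$ by (ii), and $P=B$ by (i).
\end{proof}

\subsection{A criterion for canonical singularities}

\begin{proposition}\label{volume}
Suppose that the model is semistable and that $\theta\in R+R_e$. Then $X$ is canonical.
\end{proposition}

\begin{proof}
Cover $\hcX$ by coordinate polydiscs $O_\alpha$. These sets, the sets $O_\alpha-\cE$, and their intersections are all Stein. By hypothesis, we can choose holomorphic lifts $\xi_\alpha$ of $\partial/\partial t$ on $O_\alpha-\cE$ such that
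$$\xi_\alpha-\xi_\beta=a_{\alpha\beta}+b_{\alpha\beta},$$
where $\{a_{\alpha\beta}\}$ is a cocycle in $(\cK^1)^\vee$ and $\{b_{\alpha\beta}\lrcorner\,\omega\}$ is a cocycle in $\cK^{n-1}$.

Let $\dv$ denote the divergence with respect to $\omega\wedge dt$. This form is meromorphic on $\hcX$, with divisor supported on $\cE$. Since $a_{\alpha\beta}$ is logarithmic, $\dv a_{\alpha\beta}$ is holomorphic. Also $(\dv b_{\alpha\beta})\omega=d(b_{\alpha\beta}\lrcorner\,\omega)$ is a section of $\cK^n$. Now $H^1(\hcX;\cO_{\hcX})=0$ because $\cX$ is Cohen-Macaulay with isolated singularities, and $H^1(\hcX;\cK^n)=0$ by Lemma~\ref{vanishing}. Holomorphic functions on $\cX-Z$ extend to $\cX$. It follows that
$$(\dv\xi_\alpha)\,\omega=h_\alpha\omega+\kappa_\alpha,\qquad h_\alpha\in\Gamma(O_\alpha;\cO_{\hcX}),\quad\kappa_\alpha\in\Gamma(O_\alpha;\cK^n).$$

Let $\{\rho_\alpha\}$ be a partition of unity on $\hcX$, and put $\xi=\sum\rho_\alpha\xi_\alpha$. This is a $C^\infty$ lift of $\partial/\partial t$ of type $(1,0)$ on $\cX-Z$. On $O_\beta-\cE$,
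$$\dv\xi=\sum_\alpha\rho_\alpha\dv\xi_\alpha+\sum_\alpha(a_{\alpha\beta}+b_{\alpha\beta})(\rho_\alpha).$$
The function $a_{\alpha\beta}(\rho_\alpha)$ is smooth across $\cE$. The relative form $b_{\alpha\beta}(\rho_\alpha)\,\omega=\partial\rho_\alpha\wedge(b_{\alpha\beta}\lrcorner\,\omega)$ is a smooth section of $\cK^n$. Patching these local expressions gives
$$(\dv\xi)\,\omega=h\omega+\kappa,$$
where $h$ is a smooth function and $\kappa$ is a smooth section of $\cK^n$, both defined on all of $\hcX$.

Choose a smooth function $0\le\chi\le1$ on $\cX$, equal to $1$ near $Z$, with support proper over $\Delta$. For $t\neq0$ set
$$I(t)=\int_{X_t}\chi\,|\omega|^2.\qquad\text{Then}\qquad\frac{\partial I}{\partial t}=\int_{X_t}\bigl(\xi(\chi)+\chi\dv\xi\bigr)|\omega|^2.$$
The term involving $\xi(\chi)$ is bounded, since $\xi(\chi)=0$ near $Z$. Since $\kappa$ has logarithmic poles, $\int_{X_t}\chi|\kappa|^2=O(|\log|t||^n)$. By the Cauchy-Schwarz inequality, $J=\sqrt{1+I}$ satisfies
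$$\left|\frac{\partial J}{\partial t}\right|\le c\,\bigl(J+|\log|t||^{n/2}\bigr)$$
for some constant $c$. The function $|\log r|^{n/2}$ is integrable at $r=0$. By Gronwall's inequality, $I(t)$ is bounded as $t\to0$ along a ray. Hence $\int_U\chi|\omega|^2<\infty$. A square integrable holomorphic $n$-form on $U$ extends holomorphically to $\hX$. Since $\omega$ generates $\omega_X$, this says that $X$ is canonical.
\end{proof}

\section{Global results from deformation theory}\label{sec3}

In this section $Y$ is a Calabi-Yau or Fano variety. Fix any morphism $\Def(Y)\to\Def(X)$ which induces the local deformation. Let $\Lambda\subseteq T^1$ be the image of $\mathbb{T}^1_Y$, and let $h$ be the dimension of the kernel of $\mathbb{T}^1_Y\to T^1$. In the Calabi-Yau case, $\omega$ will be a global generator of $\omega_Y$.

Let $\cF$ be the tensor product of $\Omega^{n-1}_{\hY}(\log E)(-E)$ with the pullback of $\omega_Y^{-1}$. Then $\cF|V=T_V$. The Mayer-Vietoris sequence for $\hY=V\cup\hX$ gives a map
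\begin{equation}\label{MV}
\gamma\colon T^1\to H^2(\hY;\cF),\qquad\Ker\gamma=\Lambda+B.
\end{equation}
If $Y$ is Calabi-Yau, then $H^2(\hY;\cF)=\Gr_F^{n-1}H^{n+1}_c(V)$. If $Y$ is Fano, then $H^2(\hY;\cF)=0$. Indeed, by \cite{St85}, the twist of $\Omega^p_{\hY}(\log E)(-E)$ by the pullback of an ample line bundle has $H^q=0$ for $p+q>n$.

\subsection{Equations for the Kuranishi space}
The results of this subsection are versions of \cite[Theorems 1.16 and 2.2]{Gross} and \cite[\S3.2]{Fr25}. We need them without the Du Bois and prorepresentability hypotheses. We therefore give proofs, using the method of Tian and Todorov in place of $T^1$ lifting.

\begin{lemma}\label{localobs}
Let $A'\to A$ be a surjection of Artin local $\C$-algebras whose kernel $J$ is annihilated by the maximal ideal. Let $Y_A$ be a deformation of $Y$ over $A$. If the induced deformation $X_A$ extends to $A'$, then so does $Y_A$.
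\end{lemma}

\begin{proof}
It suffices to extend $V_A$. Indeed, over $U$, an extension of $V_A$ differs from a given extension of $X_A$ by an element of $H^1(U;T_U)\otimes J=T^1\otimes J$. After changing the extension of $X_A$ by this element, we can glue the two.

The obstruction to extending $V_A$ lies in $H^2(V;T_V)\otimes J$ and restricts to zero on $U$. By Mayer-Vietoris it comes from $H^2(\hY;\cF)\otimes J$. This settles the Fano case.

Suppose that $Y$ is Calabi-Yau. Since $H^1(Y;\cO_Y)=0$, the form $\omega$ extends to a relative volume form on $Y_A$. A deformation of $V$ with a relative volume form is given by a $T_V$-valued $(0,1)$-form $\varphi$ and a function $f$, with coefficients in the maximal ideal, such that $\Phi=e^{i_\varphi}((1+f)\omega)$ is closed. Here $i_\varphi$ denotes contraction. This description rests on the identity
\begin{equation}\label{cartan}
e^{-i_\varphi}\,d\,e^{i_\varphi}=d+[\partial,i_\varphi]+i_{\bar\partial\varphi-\frac12[\varphi,\varphi]};
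\end{equation}
see for example \cite{Clemens}.

The deformation $X_A$ extends to $A'$, and so does its volume form. By a partition of unity, we can therefore lift $(\varphi,f)$ to a pair $(\varphi',f')$ over $A'$ such that $\eta=d\Phi'$ vanishes near $Z$. The form $\eta$ has coefficients in $J$. By \eqref{cartan}, it has only components of types $(n,1)$ and $(n-1,2)$, and the second of these represents the obstruction.

Since $\eta$ has compact support in $V$, it is a closed smooth form on $\hY$. It thus defines a class in $\mathbb{H}^{n+1}(\hY;\Omega^{\ge n-1}_{\hY}(\log E))\otimes J$. By Deligne's degeneration theorem, this group injects into $H^{n+1}(V)\otimes J$. But $\eta$ is exact on $V$, so the class is zero. Hence so is its image in $H^2(V;\Omega^{n-1}_V)\otimes J$, which is the obstruction.
\end{proof}

Choose $h$ functions on $\Def(Y)$ whose differentials are coordinates on the kernel of $\mathbb{T}^1_Y\to T^1$. They define a closed embedding
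$$\Def(Y)\subseteq\cD=\Def(X)\times(\C^h,0),$$
under which $\mathbb{T}^1_Y=\Lambda\oplus\C^h\subseteq T^1\oplus\C^h$.

\begin{lemma}\label{equations}
Let $f_1,\dots,f_r$ be elements of the ideal of $\Def(Y)$ in $\cD$ whose differentials at the origin have common kernel $\Lambda\oplus\C^h$. Then they generate this ideal.
\end{lemma}

\begin{proof}
Let $Q=\cO_{\cD,0}/(f_1,\dots,f_r)$, with maximal ideal $\mathfrak m$. Then $\cO_{\Def(Y),0}=Q/I$ with $I\subseteq\mathfrak m^2$. Suppose that $I\ne0$. For $k\gg0$, the surjection
$$A'=Q/(\mathfrak mI+\mathfrak m^k)\to A=Q/(I+\mathfrak m^k)$$
has nonzero kernel. The local deformation extends to $A'$, via the projection to $\Def(X)$. By Lemma~\ref{localobs} and versality, the map $Q/I\to A$ lifts to $A'$. The lift is surjective on cotangent spaces, hence surjective. It kills $\mathfrak m^k$, so it factors through $A$. This is impossible, since $A'$ has greater length than $A$.
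\end{proof}

\subsection{Periods on the link}
Let $\cX$ be a smoothing of $X$ with a semistable model, lying on the component $S\subseteq\Def(X)$. We keep the notation of Section~\ref{sec2}.

Suppose that $Y$ is Calabi-Yau. Let $\delta\colon H^n(L)\to H^{n+1}_c(V)$ be the coboundary map, and let $\delta_M\colon H^n(M)\to H^{n+1}_c(V)$ be its composition with restriction. Both are morphisms of mixed Hodge structures. The map $\Gr_F^{n-1}\delta$ is the connecting homomorphism of
$$0\to\cF\to\Omega^{n-1}_{\hY}(\log E)\to\Omega^{n-1}_{\hY}(\log E)|E\to0.$$
On classes coming from $H^1(\hX;\Omega^{n-1}_{\hX}(\log E))$, it agrees up to sign with the Mayer-Vietoris map $\gamma$. Therefore, up to sign,
\begin{equation}\label{compat}
\bigl(R\to P_0\xrightarrow{\gamma}H^2(\hY;\cF)\bigr)=\bigl(R\to R/R_+=\Gr_F^{n-1}H^n(M)\xrightarrow{\Gr\delta_M}H^2(\hY;\cF)\bigr).
\end{equation}

\begin{proposition}\label{dimension}
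Let $Y$ be Calabi-Yau or Fano, and let $W$ be the preimage of $S$ in $\Def(Y)$. Then
$$\dim W\ge h+\dim P-\dim\bigl((\Lambda+P_0)/\Lambda\bigr).$$
\end{proposition}

\begin{proof}
We claim that there are functions on $\cD$ with the following three properties:
\begin{enumerate}
\item[(a)] they lie in the ideal of $\Def(Y)$;
\item[(b)] they vanish on the reduced space $S\times\C^h$;
\item[(c)] the common kernel of their differentials is contained in $(\Lambda+P_0)\oplus\C^h$.
\end{enumerate}
Granting this, Lemma~\ref{equations} shows that the ideal of $\Def(Y)$ is generated by these functions together with at most $\dim((\Lambda+P_0)/\Lambda)$ others. These others cut out $W$ in $S\times\C^h$, and the proposition follows from \eqref{GLformula}.

If $Y$ is Fano, then $\Lambda+P_0\supseteq\Lambda+B=T^1$, and the empty set of functions will do.

Let $Y$ be Calabi-Yau. Choose a relative volume form on the family over $\Def(Y)$. Extend its germ at $Z$ to a generator $\omega_{\cD}$ of the relative dualizing sheaf of the local family over $\cD$. By the relative Poincar\'e lemma, $\omega_{\cD}$ has a class in $H^n(L)\otimes\cO_{\cD,0}$. Applying $\delta$ gives a morphism
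$$\Pi\colon\cD\to H^{n+1}_c(V).$$
We show that the components of $\Pi$ modulo $\operatorname{Im}\delta_M$ have the required properties.

Over $\Def(Y)$, the class of $\omega_{\cD}$ extends from $L$ to $V$. So $\Pi$ restricts to zero on $\Def(Y)$, which is (a). Over a general point of $S\times\C^h$ the local fiber is the Milnor fiber, and the class extends from $L$ to $M$. This gives (b).

For (c), let $v$ be a tangent vector to $\cD$ with image $\vartheta\in T^1$. Represent the corresponding deformation of $(U,\omega)$ by $(\varphi,f)$, as in Lemma~\ref{localobs}. Then $d\Pi(v)$ is the class of $d\rho\wedge(f\omega+i_\varphi\omega)$, where $\rho$ is a cutoff function equal to $1$ near $Z$. Thus $d\Pi(v)\in F^{n-1}H^{n+1}_c(V)$. Its class in $\Gr_F^{n-1}$ is represented by $\bar\partial\rho\wedge i_\varphi\omega$, and so equals $\pm\gamma(\vartheta)$.

Suppose that $d\Pi(v)\in\operatorname{Im}\delta_M$. By strictness, $d\Pi(v)\in\delta_M(F^{n-1}H^n(M))$. By \eqref{compat}, $\gamma(\vartheta)\in\gamma(P_0)$. Finally, \eqref{MV} and the inclusion $B\subseteq P_0$ give $\vartheta\in\Lambda+P_0$.
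\end{proof}

\subsection{The general point over a smoothing component}

\begin{proposition}\label{generic}
Let $Y$ and $S$ be as in Theorem~\ref{mainthm}. There are points of $\Def(Y)$ over $S$, arbitrarily close to the origin, whose fiber $Y'$ is either smooth or has the following property. The singular points of $Y'$ have a smoothing induced by $S$, with a semistable model, such that
\begin{equation}\label{key}
P=P_0+(P\cap\Lambda)\qquad\text{and}\qquad P\cap\Lambda\subseteq P_e.
\end{equation}
Here all of the spaces refer to $Y'$ and to this smoothing.
\end{proposition}

\begin{proof}
Take representatives of $\Def(Y)$ and $\Def(X)$ so small that the families are versal at every point \cite{Bing}. Let $W\subseteq S\times\C^h$ be the reduced preimage of $S$, and let $W_1$ be an irreducible component of $W$ through the origin. We may assume that all fibers over $W_1$ are singular.

Choose a resolution of $S\times\C^h$ on which the preimages of $W_1$ and of the discriminant are divisors. Let $G$ be a component of the first divisor which dominates $W_1$. Near a general point of $G$, the resolution is a product $G\times\Delta$, and the local family has smooth fibers for $t\ne0$. We thus have a family of smoothings parametrized by $G$.

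Apply resolution and semistable reduction to the function $t$ on the total space of this family, and then apply generic smoothness. After a base change in $t$ and after shrinking $G$, we obtain a simultaneous semistable model. That is, the total space is locally a product of $G$ with a polydisc on which $t$ is a product of coordinates.

Choose a general point $g\in G$, with image $y\in W_1$. Then $W$ is smooth at $y$ and $T_gG\to T_yW$ is surjective. Let $Y'$ be the fiber over $y$, let $X'$ be a neighborhood of its singular set, and consider the smoothing of $X'$ over $\{g\}\times\Delta$. From now on, $T^1$, $\Lambda$, $h$, $P$, $P_0$ and $P_e$ refer to these data.

A tangent vector to $G$ at $g$ lifts locally to logarithmic vector fields annihilating $t$ on the simultaneous model. The differences of these lifts define a class in $R_e$. Its image in $T^1$ is the Kodaira-Spencer class of the tangent vector. Hence
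\begin{equation}\label{upper}
\text{the image of $T_yW$ in $T^1$ is contained in $P_e\cap\Lambda$.}
\end{equation}

Next we bound this image from below. Let $s\in S$ be the image of $y$. By versality, there is a smooth classifying morphism $q\colon(\Def(X),s)\to\Def(X')$, and $(\Def(Y),y)$ contains $\Def(Y')$ as a closed subgerm. Let $S'\subseteq\Def(X')$ be the component containing our smoothing. Then $q^{-1}(S')$ is the unique component of $(\Def(X),s)$ containing the image of $\{g\}\times\Delta$, so it is a branch of $S$.

Use $q$ to define the morphism $\Def(Y')\to\Def(X')$. The reduced preimage $W'$ of $S'$ in $\Def(Y')$ is then contained in $W$. Its Zariski tangent space lies in $\mathbb{T}^1_{Y'}$, and so maps to $T^1$ with kernel of dimension at most $h$. By Proposition~\ref{dimension} for $Y'$ and by \eqref{upper},
\begin{align*}
\dim P-\dim\bigl((\Lambda+P_0)/\Lambda\bigr)&\le\dim(P_e\cap\Lambda)\\
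&\le\dim(P\cap\Lambda)=\dim P-\dim\bigl((\Lambda+P)/\Lambda\bigr).
\end{align*}
Since $P_0\subseteq P$, equality holds throughout. Thus $\Lambda+P=\Lambda+P_0$ and $P\cap\Lambda=P_e\cap\Lambda$, which is \eqref{key}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mainthm}]
Let $Y'$ be as in Proposition~\ref{generic}. By \eqref{key}, $P=P_0+P_e$. Since $P=\cT/t\cT$, Nakayama's lemma gives $\cT=R+R_e$. By Proposition~\ref{volume}, $Y'$ is canonical.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{hodgethm}]
We use the same $Y'$. Since it is canonical, $P_e\subseteq B$ by Lemma~\ref{modules}(iii). Hence \eqref{key} gives $P\cap\Lambda\subseteq B$ and $P=P_0$. By Nakayama's lemma, $\cT=R$. By Lemma~\ref{modules} and the vanishing of $F^nH^n(M')$,
$$P/B\cong R/R_+\cong\Gr_F^{n-1}H^n(M')=F^{n-1}H^n(M').$$
By \eqref{MV}, the kernel of $\gamma$ on $P$ is $P\cap(\Lambda+B)=(P\cap\Lambda)+B=B$. So $\gamma$ is injective on $P/B$. Together with \eqref{compat}, this proves (i).

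For (ii), it is enough to show that $\gamma(P)=0$, since then
\begin{equation}\label{PB}
P=B\quad\text{at every singular point of $Y'$.}
\end{equation}
In the Fano case $\gamma=0$. In the Calabi-Yau case, by \eqref{compat}, it suffices to show that $\delta_{M'}=0$.

Let $X_s\subseteq Y'$ be the fiber of the local family over $s$, and let $Z'$ be its singular set. Replacing a neighborhood of $Z'$ by $M'$ turns $X_s$ into $M$ and turns $Y'$ into $Y^\sharp$. Since $X_s$ is a Stein space of dimension $n$,
$$H_{n+1}(M,M')=H_{n+1}(X_s,Z')=0.$$
So $H_n(M')\to H_n(M)$ is injective, and by hypothesis so is $H_n(M')\to H_n(Y^\sharp)$. Dually, the coboundary map $H^n(M')\to H^{n+1}(Y^\sharp,M')=H^{n+1}_c(Y'_{\rm reg})$ is zero.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{conecor}]
Let $A$ be the canonical ring of $C$. By Kodaira vanishing and the hypothesis, $A$ is Gorenstein, with $\omega_A\cong A(1)$. Hence $Y=\operatorname{Proj}A[z]$, with $\deg z=1$, is a Calabi-Yau variety of dimension $m+1$ whose only singular point is the vertex. It contains $C$ as a divisor in $|\cO_Y(1)|$, with normal bundle $K_C$.

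If the vertex is smoothable, Theorem~\ref{mainthm} deforms $Y$ to a Calabi-Yau variety $Y'$ with isolated canonical singularities. The line bundle $\cO_Y(1)$ deforms to an ample line bundle $H'$ on $Y'$. By Miyaoka's theorem \cite{Miy}, $c_2(Y')\cdot(H')^{m-1}\ge0$. This number is computed on a complete intersection surface missing the singular set, so it is constant in the family. On $Y$ it equals
$$c_2(T_Y|C)\cdot K_C^{m-2}=(c_2(C)-K_C^2)\cdot K_C^{m-2}.$$
The last statement follows from Noether's formula.
\end{proof}

\section{Singularities with a crepant resolution}\label{sec4}

Theorem~\ref{crepthm} follows from the next result. For part (i), apply it together with Lemma~\ref{modules}(iv), after a base change which makes the smoothing semistable. For part (ii), apply it together with \eqref{PB}.

\begin{theorem}\label{PneB}
Let $(X,x)$ have an ample good crepant resolution $(\widetilde X,\widetilde E)\to(X,x)$. Then $P\neq B$ for every smoothing $t\colon\cX\to\Delta$ of $X$.
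\end{theorem}

The idea is to extend a crepant valuation from $X$ to $\cX$, giving $t$ the smallest possible weight. If $P=B$, the weight can be made smaller still. Optimal rescalings of this kind also appear in the algebraic theory of bubbling \cite{Odaka}.

\subsection{Extending a crepant valuation}
Choose a $\Q$-divisor $N_0$ with support $\widetilde E$ such that $-N_0$ is relatively ample, $N_0\le\widetilde E$, and exactly one component $D$ has coefficient $1$. For $m$ sufficiently divisible, let $\mathfrak a\subseteq\cO_X$ be the direct image of $\cO_{\widetilde X}(-mN_0)$. Then $\mathfrak a\cO_{\widetilde X}=\cO_{\widetilde X}(-mN_0)$, and $D$ is the unique log canonical place of the log canonical pair $(X,\mathfrak a^{1/m})$. Thus $D$ is a Koll\'ar component \cite[Lemma 1 and its proof]{Xu}.

Let $v=\operatorname{ord}_D$ and $A=\operatorname{gr}_v\cO_{X,x}$. By \cite[\S2]{LX}, $A$ is finitely generated and $\Spec A$ is klt. The log discrepancy of $D$ is $1$, so $\omega_A\cong A(-1)$. In particular, $\Spec A$ is Gorenstein and canonical, and the valuation defined by the grading is a crepant divisor.

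\begin{lemma}\label{noder}
The ring $A$ has no nonzero derivation of negative degree.
\end{lemma}

\begin{proof}
Such a derivation $\eta$ is locally nilpotent, so it generates an action of $\mathbb G_a$ on $\Spec A$. There are only finitely many crepant exceptional divisors \cite[2.36]{KM}. The action therefore fixes the valuation defined by the grading. But if $f$ is homogeneous and $\eta(f)\ne0$, then $\exp(\eta)f$ has smaller valuation than $f$.
\end{proof}

Choose functions $x_1,\dots,x_e$ on $X$ whose initial forms generate $A$, and give $x_i$ the weight $w_i=v(x_i)\ge1$. They embed $X$ in $\C^e$, and the filtration by $v$ is induced by the weights. Choose $f_j$ in the ideal of $X$, of weight $d_j$, whose initial forms $\ini f_j$ generate the ideal of $A$.

Any lift of the $x_i$ to $\cX$ embeds $\cX$ in $\C^e\times\Delta$. Call a rational number $\tau>0$ \textsl{admissible} for such a lift if there are $F_j$ in the ideal of $\cX$, with $F_j\equiv f_j\bmod t$, which still have weight $d_j$ when $t$ is given the weight $\tau$. Every $\tau\ge\max d_j$ is admissible.

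\begin{lemma}\label{admissible}
\begin{enumerate}
\item[\rm(i)] If $\tau$ is admissible, the induced filtration of $\cO_{\cX,x}$ is given by a divisorial valuation $\tilde v$, with graded ring $\cA=\C[x,t]/(\ini F_j)$. As a meromorphic section of $\cK^n$, the form $\omega$ has order $1$ with respect to $\tilde v$.
\item[\rm(ii)] Among all lifts, there is a smallest admissible value of $\tau$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) We have $\cA/t\cA=A$, a domain of dimension $n$. Also $\cA$ surjects onto the associated graded ring of $\cO_{\cX,x}$, which has dimension $n+1$. Let $\mathfrak p$ be a minimal prime of $\cA$ with $\dim\cA/\mathfrak p=n+1$. Then $\cA/(\mathfrak p+t\cA)$ has dimension $n$, so $\mathfrak p\subseteq t\cA$ and $t\notin\mathfrak p$. Hence $\mathfrak p=t\mathfrak p$, and $\mathfrak p=0$.

Thus $\cA$ is a domain and is equal to the associated graded ring, so the filtration is given by a divisorial valuation. Since $\cA/t\cA=A$, the ring $\cA$ is normal and Gorenstein, with $\omega_{\cA}\cong\cA(-1-\tau)$. The log discrepancy of $\tilde v$ is therefore $1+\tau$. In other words, $\omega\wedge dt/t$ has order $1$ as a logarithmic $(n+1)$-form.

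\smallskip
\noindent(ii) Write $dx_{i_1}\wedge\dots\wedge dx_{i_n}=g_I\,\omega$ as relative forms. The left side has order at least $\sum_kw_{i_k}\ge n$ as a section of $\cK^n$. By (i), $\tilde v(g_I)\ge n-1$. The ideal generated by the $g_I$ does not depend on the lift, and its zero set is contained in $\{x\}$. So it contains a fixed power $t^k$. Hence every admissible $\tau$ is at least $(n-1)/k$.

For given $F_j$, the condition on $\tau$ is that $\tau\ge(d_j-\operatorname{wt}x^\alpha)/l$ for every monomial $x^\alpha t^l$ of $F_j$ with $l>0$. Only finitely many numbers of this form are at least $(n-1)/k$. So the minimum exists.
\end{proof}

\subsection{Proof of Theorem~\ref{PneB}}
Fix a lift, equations $F_j$, and the smallest admissible $\tau$. Choose a model $\hcX$, not necessarily semistable, with the following properties:
\begin{enumerate}
\item $\tilde v$ is a multiple of the order along a component $\cE_0$ of $\cE$;
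\item $\hX$ dominates $\widetilde X$, say by $\rho\colon\hX\to\widetilde X$;
\item for $m$ sufficiently divisible, $(x_1^{m/w_1},\dots,x_e^{m/w_e},t^{m/\tau})\cO_{\hcX}=\cO_{\hcX}(-mN)$ for a $\Q$-divisor $N$.
\end{enumerate}
Then $N$ has support $\cE$, $-N$ is $\pi$-nef, and $\tilde v(N)=1$.

Every element of $\mathfrak a$ is a power series of weight at least $m$ in the $x_i$. Hence
$$N|\hX\le\rho^*N_0\le\rho^*\widetilde E.$$
The space $B$ can be computed on $\widetilde X$. Pulling back by $\rho$, we see that $B$ is contained in the image of $H^1(\hX;\cK^{n-1}(-\lceil N\rceil)|\hX)$. By Lemma~\ref{vanishing}, every class in this group lifts to $H^1(\hcX;\cK^{n-1}(-\lceil N\rceil))$.

Suppose now that $P=B$. By Nakayama's lemma, $H^1(\hcX;\cK^{n-1}(-\lceil N\rceil))$ surjects onto $\cT$. Apply this to $\theta$, with a cover $\{O_\alpha\}$ as in Proposition~\ref{volume}. We obtain lifts $\xi_\alpha$ of $\partial/\partial t$ on $O_\alpha-\cE$ such that $(\xi_\alpha-\xi_\beta)\lrcorner\,\omega$ is a section of $\cK^{n-1}(-\lceil N\rceil)$. Then
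$$(\xi_\alpha-\xi_\beta)(x_i)\cdot\omega=dx_i\wedge\bigl((\xi_\alpha-\xi_\beta)\lrcorner\,\omega\bigr)$$
is a cocycle in $\cK^n(-\lceil(w_i+1)N\rceil)$. By Lemma~\ref{vanishing}, it is a coboundary. Hence
$$\xi_\alpha(x_i)=\eta_i+y_{i\alpha},$$
where $\eta_i$ is a holomorphic function on $\cX$ and $y_{i\alpha}\omega$ is a section of $\cK^n(-\lceil(w_i+1)N\rceil)$ over $O_\alpha$.

Take $O_\alpha$ meeting $\cE_0$. Since $\omega$ has order $1$, we have $\tilde v(y_{i\alpha})\ge w_i$. Also $\tilde v(\partial F_j/\partial x_i)\ge d_j-w_i$. Applying $\xi_\alpha$ to the identity $F_j(x,t)=0$ therefore gives
\begin{equation}\label{almost}
\tilde v\Bigl(\frac{\partial F_j}{\partial t}+\sum_i\eta_i\frac{\partial F_j}{\partial x_i}\Bigr)\ge d_j.
\end{equation}

Let $\sigma=\max_i(w_i-\tilde v(\eta_i))$. Suppose that $\sigma>\tau$. Then the terms of weight $d_j-\sigma$ in \eqref{almost} show that the leading part of $\sum\eta_i\,\partial/\partial x_i$ is a nonzero $\C[t]$-linear derivation of $\cA$, of degree $-\sigma$. Divide it by the largest possible power of $t$ and reduce modulo $t$. The result is a nonzero derivation of $A$ of negative degree, contradicting Lemma~\ref{noder}.

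Thus $\sigma\le\tau$. The terms of weight $d_j-\tau$ in \eqref{almost} now give a derivation $\bar\xi$ of $\cA$, of degree $-\tau$, with $\bar\xi(t)=1$. It is locally nilpotent, and
$$a\mapsto\sum_{k\ge0}\frac{(-t)^k}{k!}\,\bar\xi^k(a)$$
is a graded ring endomorphism of $\cA$ which kills $t$. Represent the image of $x_i$ by a homogeneous polynomial $x_i'\equiv x_i\bmod t$. Then $(\ini f_j)(x')=0$ in $\cA$.

Take the $x_i'$ as the new lift. This change of coordinates preserves the weights. Since $t$ is not a zero divisor in $\cA$, there are homogeneous polynomials $c_{jk}$ with
$$(\ini f_j)(x')=\ini F_j+t\sum_kc_{jk}\ini F_k.$$
The functions $F_j'=F_j+t\sum_kc_{jk}F_k$ lie in the ideal of $\cX$ and reduce to $f_j$ modulo $t$. In the coordinates $(x',t)$, their initial forms do not involve $t$. So every monomial of $F'_j$ involving $t$ has weight strictly greater than $d_j$. Only finitely many monomials in $x'$ have weight less than $d_j$. It follows that some $\tau'<\tau$ is admissible, contradicting the choice of $\tau$. Hence $P\ne B$. \qed

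\end{document}
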